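\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{An Elementary Proof of the Second-order Approximation\\
of Exponential Random Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
An exponential random graph model (ERGM) weights a graph according to its
subgraph counts. Ding and Fang proved that a triangle-free ERGM on $n$ vertices
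in Dobrushin's uniqueness region is within Hamming--Wasserstein distance $O(n)$
of an explicit two-star ERGM. We give a short, self-contained proof of their
theorem. It uses the classical fact that the edges of a two-star ERGM become
independent once we condition on its degrees perturbed by Gaussian noise. The
rest is a one-step coupling argument and a second-moment computation. No
mixing estimate or functional inequality is needed.

\section{Introduction}

\subsection{Background}

Exponential random graph models (ERGMs) describe networks whose edges are
dependent. We work in the dense setting of \citet{BBS} and \citet{CD}. Fix
simple graphs $H_1,\dots,H_k$ with no isolated vertices, $H_1$ being a single
edge, and parameters $\beta_1\in\mathbb{R}$ and $\beta_2,\dots,\beta_k>0$. Let
$v_i$, $e_i$ and $s_i$ count the vertices, edges and two-stars (unordered
pairs of adjacent edges) of $H_i$. Write $\I$ for the set of two-element
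subsets of $[n]=\{1,\dots,n\}$, and encode a graph on $[n]$ by its edge
indicators $x\in\{0,1\}^{\I}$. The ERGM is the random graph $X$ with
\begin{equation}\label{eq:ergm}
\P(X=x)\propto e^{L(x)},\qquad
L(x):=\sum_{i=1}^k\beta_i\,n^{2-v_i}\sum_{\psi}\ \prod_{l\in\psi(H_i)}x_l ,
\end{equation}
where $\psi$ runs over the injections from the vertex set of $H_i$ into $[n]$,
and $\psi(H_i)\subset\I$ is the image of the edge set.

For $h:\{0,1\}^{\I}\to\mathbb{R}$ and $s\in\I$, let $\Delta_sh(x)$ be the
increment of $h$ when $x_s$ is switched from $0$ to $1$ with the other
coordinates fixed, and put $\|\Delta h\|:=\max_{s,x}|\Delta_sh(x)|$. In the
subcritical region, \citet{RR} showed that replacing $X$ by a suitable
Erd\H{o}s--R\'enyi graph $G(n,p)$ changes $\E h(X)$ by at most
$C\|\Delta h\|n^{3/2}$. \citet{DF} constructed a finer approximation $Y$ and
proved that
\begin{equation}\label{eq:main}
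|\E h(X)-\E h(Y)|\leq C\|\Delta h\|\,n
\end{equation}
in Dobrushin's uniqueness region, provided that no $H_i$ contains a triangle.
In that case $Y$ is a two-star ERGM. The purpose of this paper is to prove
\eqref{eq:main}, under the same assumptions, from first principles.

\subsection{Conditional independence}

The rectangle model shows the idea. Here $k=2$, $H_2$ is a four-cycle, and
\[
\Delta_{ab}L(x)=2\beta_1+\frac{8\beta_2}{n^2}\sum_{u,v}x_{au}x_{uv}x_{vb},
\]
with $u,v$ distinct vertices outside $\{a,b\}$. This is the conditional
log-odds of the edge $ab$. A coupling argument reduces \eqref{eq:main} to
showing that the log-odds of the two models, evaluated at $Y$, differ by
$O(1/n)$ in mean. Substitute $Y_l=p+W_l$ and multiply out. The two-star model
accounts for the constant term and the terms $W_{au}$ and $W_{vb}$. What
remains is the average of the $W_{uv}$, together with averages of products
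such as $n^{-2}\sum_{u,v}W_{au}W_{uv}$.

Given a noisy version of its degree sequence, $Y$ has independent edges, with
probabilities typically within $O(n^{-1/2})$ of $p$. In the square of the last
average, a typical term contains four distinct edges. Its conditional
expectation factorizes, and each edge contributes $n^{-1/2}$. This yields the
required second moment $O(n^{-2})$.

\subsection{Earlier work and discussion}

The proof of \citet{DF} has four external inputs: the Stein bound of
\citet{RR}, the higher-order concentration inequalities of \citet{SS}, a
correlation estimate of \citet{GN}, and an estimate of the edge marginal taken
from \citet{MX}. They are combined by repeatedly rewriting centered subgraph
counts in terms of polynomials indexed by set partitions.

Later work has developed these tools further. \citet[Proposition~1.1]{FLSW}
estimate the edge marginal of every subcritical ERGM, and remark that this
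allows the triangle-free condition to be dropped. They also derive higher-order
concentration from the Poincar\'e inequality of \citet{GN}.
\citet[Proposition~4.1]{W} approximates the number of copies of a graph through
an edge by local two-star and triangle counts, even at low temperature, using
concentration and FKG inequalities. These results apply more widely than our
argument, but they rest on concentration theory for dependent edges.

Our proof uses none of these results. We keep two features of \citet{DF}: the
reduction to log-odds and the expansion around $p$. The coupling argument is a
form of the comparison theorem of \citet{D}; see \citet{RvH} for a modern
account. The Gaussian (Hubbard--Stratonovich) representation of the two-star
model is due to \citet{PN}, and was developed rigorously by \citet{M} and
\citet{MX}. Both tools take a few lines and are proved below. The auxiliary
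variables also appear in \citet{DF}, for the edge marginal and for a lower
bound. Our contribution is to use the conditional independence they provide to
bound the whole remainder of the expansion directly. The representation is
specific to two-stars, so we do not treat models containing triangles.

\subsection{Organization}

Section~\ref{sec:expansion} defines $Y$ and expands the log-odds of both
models. Section~\ref{sec:proof} states and proves the theorem. Throughout, $C$
and the constants in $O(\cdot)$ are deterministic and depend only on
$\beta_1,\dots,\beta_k$ and $H_1,\dots,H_k$. Our bounds are trivial for bounded
$n$, so we assume $n\geq v_*:=\max(4,v_1,\dots,v_k)$.

\section{The expansion}\label{sec:expansion}

Let $\sigma(t):=e^t/(1+e^t)$, so that $0<\sigma'=\sigma(1-\sigma)\leq1/4$ and
$|\sigma''|\leq1$. Put $\Phi(t):=\sum_i\beta_ie_it^{e_i-1}$. Dobrushin's
uniqueness region is given by
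\begin{equation}\label{eq:dob}
\Phi'(1)=\sum_{i=2}^k\beta_ie_i(e_i-1)<2 .
\end{equation}
In this region $t\mapsto\sigma(2\Phi(t))$ is a contraction of $[0,1]$. Call its
fixed point $p$, and set
\[
\theta:=2\Phi(p),\qquad \gamma:=2\sum_{i=2}^k\beta_is_ip^{e_i-2}.
\]
Then $\sigma(\theta)=p$. Since $2s_i\leq e_i(e_i-1)$, we also have
$0\leq\gamma\leq\Phi'(1)<2$.

Let $E(x)$ and $V(x)$ count the edges and two-stars of $x$. When the $H_i$ are
triangle-free, Definition~2.1 of \citet{DF} reads as follows, after factors not
depending on $x$ are dropped.

\begin{definition}\label{def:Y}
The second-order approximation of $X$ is the random graph $Y$ with
\[
\P(Y=x)\propto e^{\wt L(x)},\qquad
\wt L(x):=\theta E(x)+\frac{\gamma}{n}\big(V(x)-2npE(x)\big).
\]
\end{definition}

Fix $s=\{a,b\}\in\I$, and write $l\sim s$ for the $2(n-2)$ edges $l$ that share
exactly one vertex with $s$. Put $w_l:=x_l-p$ and $w_A:=\prod_{l\in A}w_l$.
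Then
\begin{align}
\Delta_s\wt L(x)&=\theta-\frac{4\gamma p}{n}+\frac{\gamma}{n}\sum_{l\sim s}w_l,
\label{eq:dLt}\\
\Delta_sL(x)&=\sum_{i=1}^k\beta_in^{2-v_i}
\sum_{\psi:\,s\in\psi(H_i)}\ \prod_{l\in\psi(H_i)\setminus\{s\}}x_l
=\sum_{A\subset\I\setminus\{s\}}c_Aw_A,\label{eq:dL}
\end{align}
where multiplying out the factors $x_l=p+w_l$ gives
\[
c_A=\sum_{i=1}^k\beta_in^{2-v_i}p^{e_i-1-|A|}N_i(A),\qquad
N_i(A):=\big|\{\psi:\psi(H_i)\supset A\cup\{s\}\}\big|.
\]

We record three properties of these coefficients. First, with $(m)_j$ the
falling factorial, $N_i(\emptyset)=2e_i(n-2)_{v_i-2}$, and
$N_i(\{l\})=2s_i(n-3)_{v_i-3}$ for $l\sim s$ (read as $0$ if $v_i=2$). Hence
\begin{equation}\label{eq:match}
c_\emptyset=\theta+O(n^{-1}),\qquad
c_{\{l\}}=\frac{\gamma}{n}+O(n^{-2})\quad\text{for }l\sim s.
\end{equation}
Second, let $U(A)$ be the set of vertices other than $a,b$ that lie on an edge
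of $A$. An injection counted by $N_i(A)$ has $|U(A)|+2$ prescribed vertices in
its range, so $N_i(A)\leq v_i!\,n^{v_i-2-|U(A)|}$, and there is none if
$|U(A)|+2>v_i$. Hence
\begin{equation}\label{eq:size}
|c_A|\leq Cn^{-|U(A)|},\qquad\text{and}\qquad c_A=0\ \text{ if }|U(A)|>v_*.
\end{equation}
Third, if $|A|\geq2$ and $|U(A)|\leq1$, then $A=\{au,bu\}$ for some $u$, and
$A\cup\{s\}$ is a triangle. Hence, when the $H_i$ are triangle-free,
\begin{equation}\label{eq:tf}
|A|\geq2\ \text{ and }\ c_A\neq0\quad\Longrightarrow\quad|U(A)|\geq2.
\end{equation}

\section{Justification of the expansion}\label{sec:proof}

Write $W_l:=Y_l-p$, $W_A:=\prod_{l\in A}W_l$ and $\wt E:=\sum_{l\in\I}W_l$.
Everything we need about $Y$ is in the next proposition, whose proof closes the
section. Here $A\triangle B$ is the symmetric difference of $A$ and $B$.

\begin{proposition}\label{prop:Y}
Assume \eqref{eq:dob}. Then:
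\begin{enumerate}
\item[\rm(a)] $|\E W_AW_B|\leq Cn^{-m/2}$ whenever $m\in\{2,4\}$ and
$A,B\subset\I$ satisfy $|A\triangle B|\geq m$;
\item[\rm(b)] $\E|\wt E|\leq Cn$.
\end{enumerate}
\end{proposition}

The following is Theorem~3.1 of \citet{DF},\footnote{The triangle-free
hypothesis is printed there as ``$s_i=0$'', where the number of triangles
$t_i$ is meant. The literal reading is a special case of the statement here.}
together with the coupling behind it.

\begin{theorem}\label{thm:main}
Suppose that $\Phi'(1)<2$ and that $H_1,\dots,H_k$ are triangle-free. Then $X$
and $Y$ can be coupled so that $\P(X_l\neq Y_l)\leq C/n$ for every $l\in\I$.
Consequently, for every $h:\{0,1\}^{\I}\to\mathbb{R}$,
\[
|\E h(X)-\E h(Y)|\leq C\|\Delta h\|\,n .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second assertion follows from the first, because
$|h(X)-h(Y)|\leq\|\Delta h\|\sum_l|X_l-Y_l|$ and $|\I|\leq n^2$.

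\medskip
{\bf Step 1. The coupling.}

By compactness, some coupling of $X$ and $Y$ minimizes
$\sum_l\P(X_l\neq Y_l)$. For this coupling let
$\delta:=\max_l\P(X_l\neq Y_l)$, and let $s$ attain the maximum. Take $T$
uniform on $[0,1]$ and independent of $(X,Y)$, and replace $X_s$ and $Y_s$ by
\[
1\{T\leq\sigma(\Delta_sL(X))\}\qquad\text{and}\qquad
1\{T\leq\sigma(\Delta_s\wt L(Y))\}.
\]
In each graph this resamples the edge $s$ from its conditional law given the
other edges, so the result is again a coupling. No other coordinate has
changed. By minimality, the new probability of disagreement at $s$ is at least
$\delta$, that is,
\[
\delta\leq\E\big|\sigma(\Delta_sL(X))-\sigma(\Delta_s\wt L(Y))\big|
\leq\tfrac14\E|\Delta_sL(X)-\Delta_sL(Y)|+\tfrac14\E|\Delta_s(L-\wt L)(Y)|.
\]
In the middle expression of \eqref{eq:dL}, $H_i$ contributes at most
$2e_in^{v_i-2}$ products of $e_i-1$ indicators. Each product differs between
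$X$ and $Y$ with probability at most $(e_i-1)\delta$. Thus
$\E|\Delta_sL(X)-\Delta_sL(Y)|\leq2\Phi'(1)\delta$, and
\begin{equation}\label{eq:compare}
\big(4-2\Phi'(1)\big)\,\delta\leq\E|\Delta_s(L-\wt L)(Y)|.
\end{equation}
As $\Phi'(1)<2$, it remains to bound the right-hand side by $C/n$.

\medskip
{\bf Step 2. Constant and linear terms.}

By symmetry, $c_{\{l\}}$ takes the same value $\kappa$ for all $l$ disjoint
from $s$, and $|\kappa|\leq Cn^{-2}$ by \eqref{eq:size}. Let
$Q:=\sum_{|A|\geq2}c_AW_A$. Subtracting \eqref{eq:dLt} from \eqref{eq:dL} gives
\[
\Delta_s(L-\wt L)(Y)=\Big[c_\emptyset-\theta+\frac{4\gamma p}{n}-\kappa W_s
+\sum_{l\sim s}\Big(c_{\{l\}}-\frac{\gamma}{n}-\kappa\Big)W_l\Big]
+\kappa\wt E+Q.
\]
The bracket is $O(1/n)$ by \eqref{eq:match} and $|W_l|\leq1$. Moreover,
$\E|\kappa\wt E|\leq C/n$ by Proposition~\ref{prop:Y}(b).

\medskip
{\bf Step 3. Higher-order terms.}

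We have $\E Q^2=\sum_{A,B}c_Ac_B\,\E W_AW_B$, summed over pairs with
$|A|,|B|\geq2$ and $c_Ac_B\neq0$. Group the pairs by $j:=|U(A)\cap U(B)|$. For
given sizes $|U(A)|=r\leq v_*$ and $|U(B)|=r'\leq v_*$, there are at most
$Cn^{r+r'-j}$ pairs, and each has $|c_Ac_B|\leq Cn^{-r-r'}$ by \eqref{eq:size}.
So the sum of $|c_Ac_B|$ over the $j$th group is at most $Cn^{-j}$.

\smallskip
\noindent\textbf{Case 1.} If $j=0$, then $A$ and $B$ are disjoint, since every
edge other than $s$ has an endpoint outside $s$. Hence $|A\triangle B|\geq4$,
and $|\E W_AW_B|\leq Cn^{-2}$ by Proposition~\ref{prop:Y}(a).

\smallskip
\noindent\textbf{Case 2.} If $j=1$, then by \eqref{eq:tf} each of $A,B$ has a
vertex, and therefore an edge, that the other lacks. Hence
$|A\triangle B|\geq2$, and $|\E W_AW_B|\leq Cn^{-1}$ by
Proposition~\ref{prop:Y}(a).

\smallskip
\noindent\textbf{Case 3.} If $2\leq j\leq v_*$, we use $|\E W_AW_B|\leq1$.

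\smallskip
Every group thus contributes at most $Cn^{-2}$, and
$\E|Q|\leq(\E Q^2)^{1/2}\leq C/n$. With Step~2 and \eqref{eq:compare}, this
gives $\delta\leq C/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
Let $d_u(x)$ be the degree of the vertex $u$, and put
$D_u:=d_u-np-\frac12$. From $\sum_ud_u=2E$ and $\sum_ud_u^2=2V+2E$ we get
\[
\wt L(x)=\theta E(x)+\frac{\gamma}{2n}\sum_uD_u(x)^2+\text{const}.
\]
Take i.i.d.\ standard normal variables $Z_1,\dots,Z_n$, independent of $Y$, and
set
\begin{equation}\label{eq:xi}
\xi_u:=\frac{\gamma}{n}D_u(Y)+\sqrt{\frac{\gamma}{n}}\,Z_u
=\frac{\gamma}{n}\Big(\sum_{v\neq u}W_{uv}-p-\frac12\Big)
+\sqrt{\frac{\gamma}{n}}\,Z_u .
\end{equation}
If $\gamma>0$, the joint density of $(Y,\xi)$ at $(x,z)$ is proportional to
\[
\exp\Big\{\wt L(x)-\frac{n}{2\gamma}\sum_u
\Big(z_u-\frac{\gamma}{n}D_u(x)\Big)^2\Big\}
=g(z)\prod_{\{u,v\}\in\I}e^{(\theta+z_u+z_v)x_{uv}}
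\]
for some function $g$, because the terms $D_u(x)^2$ cancel. Therefore,
\emph{given $\xi$, the edges $Y_{uv}$ are independent Bernoulli variables with
means $\pi_{uv}:=\sigma(\theta+\xi_u+\xi_v)$}. This also holds if $\gamma=0$,
since then $\xi=0$ and $Y\sim G(n,p)$.

Write $W_l=(\pi_l-p)+\eta_l$. Given $\xi$, the variables $\eta_l=Y_l-\pi_l$ are
independent, centered and bounded by $1$. A sum of $q$ of them therefore has
second moment at most $q$ and fourth moment at most $3q^2$.

\medskip
(a) Let $M:=\max_l\|\pi_l-p\|_4$, where $\|\cdot\|_4$ is the $L^4$ norm. By
\eqref{eq:xi} and the triangle inequality,
$\|\xi_u\|_4\leq\gamma M+Cn^{-1/2}$. On the other hand,
$|\pi_{uv}-p|\leq(|\xi_u|+|\xi_v|)/4$ because $\sigma(\theta)=p$. Hence
$M\leq\frac{\gamma}{2}M+Cn^{-1/2}$, and $\gamma<2$ gives
\begin{equation}\label{eq:small}
M\leq Cn^{-1/2},\qquad\|\xi_u\|_4\leq Cn^{-1/2}.
\end{equation}
By conditional independence and $W_l^2\leq1$,
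\[
|\E(W_AW_B\mid\xi)|\leq\prod_{l\in A\triangle B}|\pi_l-p|.
\]
Keep $m$ of the factors and bound the others by $1$. As $m\leq4$, H\"older's
inequality gives $|\E W_AW_B|\leq M^m\leq Cn^{-m/2}$.

\medskip
(b) By Taylor's formula,
$|\pi_{uv}-p-p(1-p)(\xi_u+\xi_v)|\leq\xi_u^2+\xi_v^2$, and the right-hand side
has mean at most $C/n$ by \eqref{eq:small}. Sum over $\I$, and use
$\E|\sum_l\eta_l|\leq n$ and $p(1-p)\leq1/4$, to obtain
\[
\E|\wt E|\leq\frac{n}{4}\,\E\Big|\sum_u\xi_u\Big|+Cn .
\]
Summing \eqref{eq:xi} over $u$ and using $\E|\sum_uZ_u|\leq\sqrt n$ gives
\[
\E\Big|\sum_u\xi_u\Big|\leq\frac{2\gamma}{n}\,\E|\wt E|+C .
\]
Hence $\E|\wt E|\leq\frac{\gamma}{2}\E|\wt E|+Cn$, and (b) follows from
$\gamma<2$.
\end{proof}

\end{document}
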